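\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,lmodern,enumerate}

\newcommand{\TC}{\mathsf{TC}}
\newcommand{\effv}{\mathsf{effv}}
\newcommand{\effl}{\mathsf{effl}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Effectual Topological Complexity\\ of Spheres and Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the effectual topological complexity (ETC) of every free cellular action of a non-trivial finite group $G$ on a sphere $S^n$. It equals $n$ if $n$ is odd and less than twice the smallest prime divisor of $|G|$, or if $n=7$ and $|G|$ is divisible by neither $3$ nor $4$. It equals $n+1$ otherwise. The antipodal case proves the Hopf invariant one conjecture of Cadavid-Aguilar, Gonz\'alez, Guti\'errez and Ipanaque-Zapata. We also extend their calculation for the torus to all free actions of finite groups on closed surfaces. In particular, the effective and effectual complexities of an orientable surface of genus at least two with antipodal involution are both~$4$.
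\end{abstract}

\section{Main results}
Let a discrete group $G$ act freely and cellularly on a connected CW complex $X$, and let $PX$ be the space of paths in $X$. The \emph{effective} topological complexity $\TC^G_{\effv}(X)$ \cite{BK,CGGZ} and the \emph{effectual} topological complexity (ETC) $\TC^G_{\effl}(X)$ \cite{CGGZ} are the reduced sectional categories of the fibrations
\begin{align*}
\varepsilon&\colon PX\times G\to X\times X, & \varepsilon(\gamma,g)&=(\gamma(0),g\gamma(1)),\\
\epsilon&\colon PX\to X\times (X/G), & \epsilon(\gamma)&=(\gamma(0),[\gamma(1)]),
\end{align*}
respectively. The second is Pave\v{s}i\'c's topological complexity of the covering $X\to X/G$ \cite{Pav}. Cadavid-Aguilar, Gonz\'alez, Guti\'errez and Ipanaque-Zapata \cite[Theorems~1.1 and~1.2]{CGGZ} proved that
\begin{equation}\label{three}
\TC^G_{\effv}(X)\leq\TC^G_{\effl}(X)\leq\TC(X/G),
\end{equation}
and that these numbers are $2$, $3$, $4$ for the torus with antipodal involution. For spheres and for surfaces of higher genus their estimates leave two possible values. We settle both cases, for all finite groups.

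\begin{theorem}\label{spheres}
Let a non-trivial finite group $G$ act freely and cellularly on $S^n$, $n\geq1$, and let $p$ be the smallest prime dividing $|G|$. Then
$$
\TC^G_{\effl}(S^n)=\begin{cases}
n,&\text{if $n$ is odd and $n\leq 2p-1$;}\\
n,&\text{if $n=7$ and $|G|$ is divisible by neither $3$ nor $4$;}\\
n+1,&\text{otherwise.}
\end{cases}
$$
In particular, the antipodal action has $\TC^{\Z_2}_{\effl}(S^n)=n$ if and only if $n\in\{1,3,7\}$.
\end{theorem}

The last assertion is the conjecture in \cite[Section~5]{CGGZ}, so the motion planners constructed there are optimal. The two possible values were still left open in the later work \cite{BT,ZG}. Theorem~\ref{spheres} also shows that the answer depends only on $n$ and $|G|$. For instance, the lower value occurs for $n=1,3,5$ if $|G|=3$, for $n=1,3$ if $|G|=4$, and for $n=1,3,7$ if $|G|=10$. The proof reduces the problem to the existence of certain equivariant maps $S^n\times S^n\to S^n$ (Section~\ref{secmult}), and then decides when these exist (Section~\ref{secspheres}).

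We turn to surfaces. Write $\T$ for the torus, $\K$ for the Klein bottle and $P^2$ for the projective plane.

\begin{theorem}\label{surfaces}
Let a non-trivial finite group $G$ act freely on a closed connected surface $X$. The three numbers in~\eqref{three} are as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc}
 &\TC^G_{\effv}(X)&\TC^G_{\effl}(X)&\TC(X/G)\\ \hline
X=S^2,\ X/G=P^2&1&3&3\\
X=\T,\ X/G=\T&2&2&2\\
X=\T,\ X/G=\K&2&3&4\\
X=\K,\ |G|\text{ even}&3&4&4\\
X=\K,\ |G|\text{ odd}&4&4&4\\
\chi(X)<0&4&4&4
\end{array}
$$
\end{theorem}

For the antipodal involution on the orientable surface $\Sigma_g$, $g\geq2$, the first two numbers were known to lie in $\{3,4\}$ \cite{CG,CGGZ,BT}. The last row decides them. The table also shows that both inequalities in~\eqref{three} are strict exactly when a torus covers a Klein bottle. Some entries are known: the last column (see \cite{FTY,CV} for the non-orientable cases), the effective complexity of $S^2$ \cite{BK}, and the third row for $|G|=2$ \cite{CGGZ}. Cases with orientable quotient appear in \cite{Pav,BT}.

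The last row is an instance of a result valid in all dimensions. We say that a group has \emph{cyclic centralizers} if the centralizer of each non-trivial element is cyclic. Torsion-free hyperbolic groups have this property.

\begin{theorem}\label{hyperbolic}
Assume that $X$ is aspherical, that $H=\pi_1(X)$ is non-trivial, and that $\pi=\pi_1(X/G)$ has cyclic centralizers and cohomological dimension $2\leq\cd(\pi)<\infty$. Then $\TC^G_{\effl}(X)=\cd(H\times\pi)$. If $\cd(H)\geq2$, then also $\TC^G_{\effv}(X)=\cd(H\times H)$. If $G$ is finite, both inequalities in~\eqref{three} are equalities.
\end{theorem}

For trivial $G$ this is Dranishnikov's theorem \cite{Dr1}, which sharpened an estimate of Farber and Mescher \cite{FM}. We adapt his method, which rests on the equivariant description of $\TC$ by Farber, Grant, Lupton and Oprea \cite{FGLO}. General frameworks of this kind are developed in \cite{JK,EM}. By Theorem~\ref{hyperbolic}, every infinite regular non-universal covering of $\Sigma_g$, $g\geq2$, has reduced complexity $3$. Pave\v{s}i\'c asked at the end of \cite{Pav} whether this value occurs.

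\section{Aspherical spaces}\label{secasph}
For a non-empty set $Z$, let $Z^{*k}$ be the join of $k$ copies of $Z$. It is a $(k-2)$-connected simplicial complex of dimension $k-1$, and $J(Z)=\bigcup_kZ^{*k}$ is contractible. If a group acts on $Z$, an element preserving a simplex of $J(Z)$ fixes its vertices. We write $H^*_\Gamma$ for Borel equivariant cohomology. We use Schwarz's theorem \cite{Sch}: a fibration over a paracompact base has sectional category at most $k$ if and only if its $(k+1)$-fold fiberwise join has a section.

\begin{definition}
For subgroups $A,B$ of a group $\pi$, let $A\times B$ act on the set $\pi$ by $(a,b)\cdot g=agb^{-1}$. Let $d(A,B)$ be the least $k$ for which there is an equivariant map $E(A\times B)\to\pi^{*(k+1)}$.
\end{definition}

The number $d(A,B)$ is symmetric in $A$ and $B$, and does not increase when they are replaced by subgroups.

\begin{lemma}\label{dictionary}
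If $X$ is aspherical, $H=\pi_1(X)$ and $\pi=\pi_1(X/G)$, then the three numbers in~\eqref{three} are $d(H,H)$, $d(H,\pi)$ and $d(\pi,\pi)$.
\end{lemma}
\begin{proof}
Put $Y=X/G$. The components of $\Omega Y$ are contractible, so the end-points fibration $PY\to Y\times Y$ is fiber homotopy equivalent to the covering associated to the $(\pi\times\pi)$-set $\pi$ (cf.~\cite{FGLO}). Its pullbacks to $X\times X$ and $X\times Y$ are $\varepsilon$ and $\epsilon$ \cite[Proposition~3.3]{CGGZ}. Now apply Schwarz's theorem.
\end{proof}

Let $D$ be a non-trivial group with cyclic centralizers, possibly with torsion. Commuting non-trivial elements of $D$ have the same centralizer, so the centralizers $C(b)$, $b\neq1$, partition $D\setminus\{1\}$. Call a coset $gC(b)$ with $b\neq1$ a \emph{line}. Two distinct elements of $D$ lie on exactly one line, and $D\times D$ permutes the lines. Put
$$\Theta=\bigcup_{\ell\text{ a line}}J(\ell)\ \subseteq\ J(D).$$
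If $(a,b)\neq(1,1)$ fixes $g\in D$, then $a=gbg^{-1}$ and the fixed set of $(a,b)$ is the line $gC(b)$. Hence $D\times D$ acts freely on the complement of $\Theta$.

\begin{lemma}\label{weight}
Let $\rho\colon\pi\to D$ be a homomorphism, let $A,B\leq\pi$, and put $\Gamma=\rho(A)\times\rho(B)$. Let $N$ be a $\Gamma$-module. If $\xi\in H^k(\Gamma;N)$ maps to zero in $H^k_\Gamma(\Theta;N)$ but not in $H^k(A\times B;N)$, then $d(A,B)\geq k$.
\end{lemma}
\begin{proof}
The pair $(D^{*k},D^{*k}\cap\Theta)$ has only free relative cells, all of dimension less than $k$, so its $k$-th equivariant cohomology group vanishes. Thus $\xi$ maps to zero in $H^k_\Gamma(D^{*k};N)$. If $d(A,B)<k$, the equivariant maps $E(A\times B)\to\pi^{*k}\to D^{*k}$ then show that $\xi$ maps to zero in $H^k(A\times B;N)$.
\end{proof}

\begin{proposition}\label{maximal}
Let $\pi$ have cyclic centralizers and finite cohomological dimension. If $A,B\leq\pi$ are non-trivial and $k=\cd(A\times B)\geq3$, then $d(A,B)=k$.
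\end{proposition}
\begin{proof}
Put $\Gamma=A\times B$. By the Eilenberg--Ganea theorem $E\Gamma$ has a $k$-dimensional model. This maps equivariantly to the $(k-1)$-connected complex $\pi^{*(k+1)}$, so $d(A,B)\leq k$. By Lemma~\ref{weight} with $D=\pi$ and $\rho$ the identity, it remains to show that $H^k_\Gamma(\Theta;N)=0$ for every module $N$.

Distinct lines share at most one point, so there is an exact sequence of $\Gamma$-chain complexes
$$0\to\bigoplus_{(g,\ell):\,g\in\ell}C_*J(\{g\})\to\bigoplus_gC_*J(\{g\})\oplus\bigoplus_\ell C_*J(\ell)\to C_*\Theta\to0.$$
All the joins are contractible. Shapiro's lemma gives an exact sequence
\begin{equation}\label{MV}
\prod H^{k-1}(\Gamma_g\cap\Gamma_\ell;N)\to H^k_\Gamma(\Theta;N)\to\prod H^k(\Gamma_g;N)\times\prod H^k(\Gamma_\ell;N),
\end{equation}
where subscripts denote stabilizers and the products run over orbit representatives.

The group $\Gamma_g$ embeds in $A$, and $\cd(A)<\cd(A\times\Z)\leq k$. Next, each $C=C(b)$ with $b\neq1$ is its own normalizer. Indeed, if $c\neq1$ normalizes $C\cong\Z$, then $1\neq c^2\in C$, so $c\in C(c^2)=C$. For $\ell=gC$ it follows that $\Gamma_\ell\leq gCg^{-1}\times C\cong\Z^2$. Finally, if $g\in\ell$, then $\Gamma_g\cap\Gamma_\ell$ embeds in $C$. Since $k\geq3$, the outer terms of~\eqref{MV} vanish.
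\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyperbolic}]
We have $\cd(H\times\pi)\geq1+\cd(\pi)$ and $\cd(H\times H)\geq1+\cd(H)$, so Lemma~\ref{dictionary} and Proposition~\ref{maximal} apply. For the last assertion, recall that a finite cohomological dimension is unchanged on passing to a subgroup of finite index.
\end{proof}

\section{Torus and Klein bottle}\label{secflat}
In this section $\pi=\pi_1(\K)=\langle x,y\mid xyx^{-1}=y^{-1}\rangle$. As in \cite{CV}, we pass to the infinite dihedral group $D=\pi/\langle x^2\rangle$. Bars denote images in $D$. The elements outside $R=\langle\bar y\rangle$ are the \emph{reflections} $\bar x\bar y^i$. They form two conjugacy classes, according to the parity of $i$.

Let $A\leq\pi$ have finite index. If $\bar A$ contains no reflection, then $A$ lies in $\langle x^2,y\rangle\cong\Z^2$ and $\bar A$ is infinite cyclic. Otherwise $A$ is a Klein bottle group and $\bar A$ is infinite dihedral.

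\begin{theorem}\label{flat}
For subgroups $A,B\leq\pi$ of finite index,
$$
d(A,B)=\begin{cases}
2,&\text{if neither $\bar A$ nor $\bar B$ contains a reflection;}\\
4,&\text{if some reflections $\sigma\in\bar A$, $\tau\in\bar B$ are not conjugate in $D$;}\\
3,&\text{otherwise.}
\end{cases}
$$
\end{theorem}

The case $A=B=\pi$ is Cohen and Vandembroucq's theorem $\TC(\K)=4$ \cite{CV}; other proofs are in \cite{IST,Dr2}. The case $A=\langle x^2,y\rangle$, $B=\pi$ is \cite[Theorem~4.1]{CGGZ}. Our proof uses neither. We first deduce the table.

\begin{proof}[Proof of Theorem~\ref{surfaces}]
If $\chi(X)>0$, the action is conjugate to the antipodal action on $S^2$. The middle entry then comes from Theorem~\ref{spheres} and the other two from \cite{BK,FTY}. If $\chi(X)<0$, use Theorem~\ref{hyperbolic}.

If $X/G=\T$, all three numbers are at most $\TC(\T)=2$. They are at least $2$ by Lemma~\ref{dictionary}, because $1\times H\cong\Z^2$ acts freely on $\pi_1(\T)$, and $E\Z^2$ has no equivariant map to a free one-dimensional complex.

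Let $X/G=\K$. For $X=\T$ the row follows from Lemma~\ref{dictionary} and Theorem~\ref{flat}. For $X=\K$, the normal subgroup $\bar H\leq D$ contains a reflection. So either $\bar H=D$, or $\bar H$ has index two and contains just one of the two classes of reflections. Moreover, $H$ contains some $x^ky^i$ with $k$ odd, and hence its square $x^{2k}$. Thus the last factor in
$$|G|=[D:\bar H]\cdot[\langle x^2\rangle:H\cap\langle x^2\rangle]$$
is odd, and $\bar H=D$ exactly when $|G|$ is odd. Theorem~\ref{flat} gives the two remaining rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
We always have $d(A,B)\leq4$, by dimension. In the first case $A$ and $B$ lie in $\langle x^2,y\rangle\cong\Z^2$, so $d(A,B)\leq\TC(\T)=2$. Equality holds because $1\times B$ acts freely on $\pi$.

\smallskip\noindent\emph{The upper bound $3$.} Assume that every reflection in $\bar A$ is conjugate in $D$ to every reflection in $\bar B$. Let $\pi$ act on $\R^2$ by $x(u,v)=(u+1,-v)$ and $y(u,v)=(u,v+1)$. The action of $A\times B$ on $\R^4=E(A\times B)$ descends along
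$$\R^4\to\R^3,\qquad(u_1,v_1,u_2,v_2)\mapsto(u_1-u_2,v_1,v_2),$$
to an action preserving the decomposition of $\R^3$ into unit cubes.

We claim that the stabilizer of any point of $\R^3$ fixes an element of $\pi$. The elements of the stabilizer have the form $(x^ky^i,x^ky^j)$, with $i$ and $j$ determined by $k$. So the stabilizer is cyclic, and we consider a generator. If $k$ is even, then $i=j=0$ and the generator fixes $1$. If $k$ is odd, our assumption gives $i=j+2l$ for some $l$. Then $x^ky^i=y^{-l}(x^ky^j)y^l$, and the generator fixes $y^{-l}$.

We may therefore map the centers of the $i$-dimensional cubes equivariantly to the $i$-th copy of $\pi$ in $\pi^{*4}$, for $0\leq i\leq3$. Extending linearly over the barycentric subdivision gives an equivariant map $\R^3\to\pi^{*4}$. Hence $d(A,B)\leq3$.

\smallskip\noindent\emph{The lower bounds.} Coefficients are now in $\Z_2$. Put $\Gamma=\bar A\times\bar B$. The group $D$ has cyclic centralizers. Its lines are $R$, $D\setminus R$, and the two-point lines $g\langle r\rangle$ with $r$ a reflection. The stabilizer of $g\langle r\rangle$ lies in $\langle grg^{-1}\rangle\times\langle r\rangle$. Let $w\in H^1(D)$ have kernel $R$, and put $\theta=w\times1+1\times w\in H^1(\Gamma)$. We claim:
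\begin{equation}\label{claim}
\parbox{.84\textwidth}{if $\zeta\in H^*(\Gamma)$ vanishes on the stabilizer of every two-point line, then $\theta\zeta$ maps to zero in $H^*_\Gamma(\Theta)$.}
\end{equation}
Indeed, $\Gamma$ permutes the two components of $\Theta_0=J(R)\sqcup J(D\setminus R)$ through the homomorphism $\theta$. So $\theta$ vanishes in $H^1_\Gamma(\Theta_0)$, and its image in $H^1_\Gamma(\Theta)$ lifts to
$$H^*_\Gamma(\Theta,\Theta_0)\cong\prod_\ell H^*_{\Gamma_\ell}\bigl(J(\ell),J(\ell)\cap\Theta_0\bigr).$$
Here $\ell$ runs over orbit representatives of two-point lines. The ring $H^*(\Gamma)$ acts on each factor by restriction to $\Gamma_\ell$, so $\zeta$ annihilates the product. This proves~\eqref{claim}.

Suppose that $\bar B$ contains a reflection $\tau$, and write $\bar B=\langle\tau\rangle*\langle\tau'\rangle$. Let $\beta,\beta'\in H^1(\bar B)$ be the dual basis. Then $\beta+\beta'=w$ and $\beta\beta'=0$, and $\beta$ vanishes on all reflections not conjugate to $\tau$. The two classes pull back to a basis of $H^1(B)=\Z_2\oplus\Z_2$. By Poincar\'e duality,
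$$w\beta=\beta^2\neq0\quad\text{in }H^2(B).$$

To see that $d(A,B)\geq3$, we may pass to a subgroup of $A$ and assume that $\bar A$ is infinite cyclic. Let $\alpha$ generate $H^1(\bar A)$. Then~\eqref{claim} applies to $\zeta=\alpha\times\beta$, and $\theta\zeta$ pulls back to $\alpha\times\beta^2\neq0$ in $H^3(A\times B)$. Lemma~\ref{weight} gives the bound. By symmetry it also holds if $\bar A$ contains a reflection.

Finally, suppose that $\bar A$ contains a reflection $\sigma$ not conjugate to $\tau$ in $D$. Define $\alpha\in H^1(\bar A)$ from $\sigma$ as $\beta$ was defined from $\tau$. It cannot happen that $grg^{-1}$ is conjugate to $\sigma$ while $r$ is conjugate to $\tau$. So one of $\alpha\times1$ and $1\times\beta$ vanishes on the stabilizer of each two-point line, and~\eqref{claim} applies to $\zeta=\alpha^2\times\beta$. The class $\theta\zeta$ pulls back to $\alpha^2\times\beta^2\neq0$ in $H^4(A\times B)$, so $d(A,B)\geq4$.
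\end{proof}

\section{Equivariant multiplications}\label{secmult}
From now on $G$ is a non-trivial finite group acting freely and cellularly on $S=S^n$, and $M=S/G$. By the Lefschetz theorem, all elements of $G$ have degree $1$ if $n$ is odd. If $n$ is even, then $G=\Z_2$ and its generator has degree $-1$. We use two standard facts from equivariant obstruction theory \cite[Sections~II.3 and~II.4]{tD}:
\begin{itemize}
\item a free $G$-complex of dimension at most $n$ maps equivariantly to any $(n-1)$-connected $G$-space;
\item the degrees of $G$-maps $S\to S$ are exactly the integers congruent to $1$ modulo $|G|$.
\end{itemize}

\begin{definition}
A \emph{$G$-multiplication of type $(a,b)$} is a map $f\colon S\times S\to S$ such that $f(x,gy)=gf(x,y)$ for all $g\in G$, and which has degree $a$ in the first variable and degree $b$ in the second. Necessarily $b\equiv1\pmod{|G|}$.
\end{definition}

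Motion planners give $G$-multiplications, by a variant of the construction of axial maps in \cite{FTY}. Let $s_0,\dots,s_k$ be sections of $\epsilon$ on open sets $U_0,\dots,U_k$ covering $S\times M$, and let $t_0,\dots,t_k$ be a subordinate partition of unity. For $(x,[y])\in U_i$, define $g_i(x,y)\in G$ by requiring that the path $s_i(x,[y])$ end at $g_i(x,y)^{-1}y$. The functions $g_i$ are locally constant, and
\begin{equation}\label{phi}
\phi\colon S\times S\to G^{*(k+1)},\qquad\phi(x,y)=\sum_it_i(x,[y])\,g_i(x,y),
\end{equation}
is equivariant in the second variable. If $k\leq n$, composing with a $G$-map $G^{*(k+1)}\to S$ gives a $G$-multiplication. For $k<n$ this would have $b=0$, which is impossible. We thus recover the known bounds (cf.~\cite{Pav})
\begin{equation}\label{bounds}
n\leq\TC^G_{\effl}(S)\leq\cat(S\times M)\leq n+1.
\end{equation}

\begin{theorem}\label{criterion}
For $n\geq2$ the following are equivalent.
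\begin{enumerate}[\upshape(i)]
\item $\TC^G_{\effl}(S)=n$.
\item $n$ is odd and there is a $G$-multiplication of type $(a,b)$ with $a+b=0$.
\item $n$ is odd and there is a $G$-multiplication of type $(a,b)$ with $a$ prime to $|G|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $W=G^{*(n+1)}$.

\smallskip\noindent(i)$\Rightarrow$(ii). Take $\phi\colon S\times S\to W$ as in~\eqref{phi}, and let $(a,b)$ be the type of the resulting $G$-multiplication. Let $u_1,u_2\in H^n(S\times S;\Z)$ be the standard generators, so that $au_1+bu_2$ lies in the image of $\phi^*$.

The group $H^n(W;\Z)$ is generated by the classes $c_\tau$ dual to the $n$-simplices $\tau$. Each $c_\tau$ vanishes on the complement of the barycenter $\hat\tau$. On $\phi^{-1}(\operatorname{int}\tau)$ the function $g_0$ is constant, and the paths $g_0s_0(x,[y])$ give a homotopy from $(x,y)\mapsto g_0x$ to $(x,y)\mapsto y$. So $\deg(g_0)u_1-u_2$ vanishes there. The open sets $\phi^{-1}(\operatorname{int}\tau)$ and $\phi^{-1}(W\setminus\{\hat\tau\})$ cover $S\times S$, whence
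$$\phi^*(c_\tau)\smile\bigl(\deg(g_0)u_1-u_2\bigr)=0.$$
For odd $n$ it follows that
$$0=(au_1+bu_2)(u_1-u_2)=-(a+b)u_1u_2.$$
For even $n$ the same calculation modulo $2$ shows that $a\equiv b$ is odd. But equivariance under an element of degree $-1$ gives $a=-a$. So $n$ cannot be even.

\smallskip\noindent(ii)$\Leftrightarrow$(iii). One implication follows from $b\equiv1\pmod{|G|}$. Given (iii), choose a multiple $v$ of $a$ with $v\equiv1\pmod{|G|}$. Precompose with a map of degree $-bv/a$ in the first variable and with a $G$-map of degree $v$ in the second. The result has type $(-bv,bv)$.

\smallskip\noindent(ii)$\Rightarrow$(i). Put $B=S\times M$ and $\widetilde B=S\times S$. Let $E\to B$ and $E'\to B$ be the $(n+1)$-fold fiberwise joins of $\epsilon$ and of the covering $\widetilde B\to B$. The end-points map $PS\to\widetilde B$ induces a map $h\colon E\to E'$ over $B$. Tildes will denote pullbacks to $\widetilde B$. Thus $\widetilde E$ is the fiberwise join of $\varepsilon\colon PS\times G\to\widetilde B$, we have $\widetilde E'=\widetilde B\times W$, and $\tilde h$ forgets the paths and keeps the group coordinates.

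Let $f$ have type $(-b,b)$, and choose a $G$-map $j\colon S\to W$. Then $\tilde s=(1,jf)$ descends to a section $s$ of $E'$. By Schwarz's theorem and~\eqref{bounds}, it suffices to lift $s$ through $h$ up to homotopy. We show that there is a single obstruction, that it is detected on $\widetilde B$, and that it vanishes there.

The fiber of $\epsilon$ is equivalent to $G\times\Omega S^n$, and $\pi_1(B)=G$ permutes its components freely and transitively. Its reduced homology is free abelian. Below degree $2n-2$ it consists of the augmentation ideal $I$ in degree $0$ and of the free module $\Z[G]$ in degree $n-1$. Let $F$ be the fiber of $E$. By the K\"unneth formula for joins, $F\to W$ is a homology isomorphism below degree $2n-1$, and
$$H_{2n}(W,F)\cong H_{2n-1}(F)\cong\Lambda:=\bigoplus_{i=0}^nI^{\otimes i}\otimes\Z[G]\otimes I^{\otimes(n-i)}.$$
The monodromy acts diagonally, so $\Lambda$ is a free $\Z[G]$-module. Both $F$ and $W$ are simply connected. By the relative Hurewicz theorem, $\pi_i(h)=0$ for $i<2n$ and $\pi_{2n}(h)\cong\Lambda$.

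Let $\kappa\in H^{2n}(E';\Lambda)$ be the primary obstruction to a homotopy section of $h$. It satisfies $h^*\kappa=0$. As $\dim B=2n$, the only obstruction to lifting $s$ is $s^*\kappa$. Poincar\'e duality for the orientable manifold $B$ gives $H^{2n}(B;\Lambda)\cong H_0(B;\Lambda)$, which is torsion-free because $\Lambda$ is free. By transfer, this group injects into $H^{2n}(\widetilde B;\Lambda)$. It is therefore enough to show that $\tilde\kappa$ vanishes on $\tilde s_*[\widetilde B]$. This will follow if $\tilde s_*[\widetilde B]$ lies in the image of $\tilde h_*$.

Let $e_1,e_2\in H_n(\widetilde B)$ be the classes of the two factors, and put $\omega=j_*[S]$. Since $n$ is odd, the middle term of the coproduct of $[\widetilde B]$ is $e_1\otimes e_2-e_2\otimes e_1$. Also $(jf)_*e_1=-b\omega$ and $(jf)_*e_2=b\omega$. Hence
$$\tilde s_*[\widetilde B]=[\widetilde B]\times[\mathrm{pt}]+b\,(e_1+e_2)\times\omega.$$
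Because $\TC(S)=1\leq n$, the fibration $\widetilde E\to\widetilde B$ has a section all of whose group coordinates are $1$. Its projection to $W$ lies in a single simplex, so $[\widetilde B]\times[\mathrm{pt}]$ is in the image of $\tilde h_*$.

Each $g\in G$ is homotopic to the identity, so there are paths $\gamma_g(x)$ from $x$ to $g^{-1}x$ depending continuously on $x$. The map
$$S\times W\to\widetilde E,\qquad\Bigl(x,\sum t_ig_i\Bigr)\mapsto\sum t_i\,(\gamma_{g_i}(x),g_i),$$
lifts the product of the diagonal of $S$ with the identity of $W$. So $(e_1+e_2)\times\omega$ is in the image of $\tilde h_*$ as well.
\end{proof}

\begin{remark}
The conjecture of \cite{CGGZ} needs only the implication (i)$\Rightarrow$(ii). For $G=\Z_2$ it gives a map $S^n\times S^n\to S^n$ of odd degree in each variable. Its Hopf construction has odd Hopf invariant, so $n\in\{1,3,7\}$ by Adams' theorem (see \cite{AA}).
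\end{remark}

\section{Spheres}\label{secspheres}
For $n=1$, Theorem~\ref{spheres} follows from~\eqref{three}, \eqref{bounds} and $\TC(S^1)=1$. For even $n$ it follows from~\eqref{bounds} and Theorem~\ref{criterion}. From now on $n=2m-1\geq3$, and it remains to prove the following.

\begin{theorem}\label{existence}
There is a $G$-multiplication of type $(a,b)$ with $a$ prime to $|G|$ if and only if the following three conditions hold:
\begin{enumerate}[\upshape(a)]
\item $m\leq p$ for every odd prime $p$ dividing $|G|$;
\item $m\in\{2,4\}$ if $|G|$ is even;
\item $m\neq4$ if $4$ divides $|G|$.
\end{enumerate}
\end{theorem}

For odd $|G|$ these conditions say that $n\leq2p-1$ for the smallest prime divisor $p$. For even $|G|$ they say that $n=3$, or that $n=7$ and neither $3$ nor $4$ divides $|G|$. These are the cases listed in Theorem~\ref{spheres}.

We use the classical fact that $\Z_p\times\Z_p$ cannot act freely on a sphere. Thus the subgroups of $G$ of order $4$ are cyclic, as are its Sylow subgroups of odd order. For a cyclic subgroup $C\leq G$, let $S_0$ be the unit sphere of $\C^m$ with a free scalar action of $C$. There are $C$-maps $\lambda\colon S_0\to S$ and $\mu\colon S\to S_0$. Their degrees are prime to $|C|$, since $\deg(\mu\lambda)\equiv1\pmod{|C|}$.

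Necessity is proved with Adams operations, in the manner of \cite{AA}. The calculation is closely related to that of the $J$-groups of lens spaces \cite{KMT}.

\begin{proof}[Proof of necessity in Theorem~\ref{existence}]
Let $q$ be a divisor of $|G|$ which is prime or equal to $4$, and let $C\leq G$ be cyclic of order $q$. Let $\eta$ be the canonical line bundle over the lens space $L=S_0/C$. By \cite[Section~2.7]{At},
$$K(L)=\Z[\eta]/\bigl(\eta^q-1,(\eta-1)^m\bigr).$$
The ideal $\widetilde K(L)=(\eta-1)$ is nilpotent and is annihilated by a power of $q$.

Let $f$ be the given $G$-multiplication. The formula $([y],x)\mapsto[y,\mu f(x,\lambda y)]$ defines a map over $L$ from $L\times S^{2m-1}$ to the sphere bundle $(S_0\times S_0)/C$ of $m\eta$. Its degree $a'$ on the fibers is prime to $q$. On Thom spaces, it pulls the $K$-theory Thom class $U$ of $m\eta$ back to $uU_0$, where $U_0$ is the Thom class of the trivial bundle and $u\in a'+\widetilde K(L)$. Multiplication by $u$ is an automorphism of $\widetilde K(L)$.

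The Adams operations satisfy $\psi^kU=(1+\eta+\dots+\eta^{k-1})^mU$ and $\psi^kU_0=k^mU_0$. Take $k=q+1$, so that $\psi^k$ is the identity on $K(L)$, and put $N=1+\eta+\dots+\eta^{q-1}$. Naturality gives $\bigl((1+N)^m-(1+q)^m\bigr)u=0$. The first factor lies in $\widetilde K(L)$, so it vanishes. Thus, modulo $\eta^q-1$, it equals $(\eta-1)^mQ(\eta)$ for some polynomial $Q$ with integer coefficients. Evaluating at roots of unity, we get
\begin{equation}\label{roots}
1-(1+q)^m=(\zeta-1)^mQ(\zeta)\qquad\text{whenever }\zeta^q=1,\ \zeta\neq1.
\end{equation}

Let $q=p$ be an odd prime, and let $\nu$ be the $p$-adic valuation of $m$. The left side of~\eqref{roots} has $p$-adic valuation $1+\nu$, and $p$ is a unit multiple of $(\zeta-1)^{p-1}$ in $\Z[\zeta]$. Hence $m\leq(p-1)(1+\nu)$. For $\nu\geq2$ this contradicts $p^\nu\leq m$. For $\nu=1$ it forces $m=p$, and for $\nu=0$ it gives $m<p$. This proves (a).

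For $q=2$, equation~\eqref{roots} says that $2^m$ divides $3^m-1$. The $2$-adic valuation of $3^m-1$ is $1$ for odd $m$, and exceeds that of $m$ by $2$ for even $m$. This proves (b).

For $q=m=4$, equation~\eqref{roots} gives $Q(i)=156$ and $Q(-1)=-39$. But $i+1$ divides $Q(i)-Q(-1)$ in $\Z[i]$, and it does not divide $195$. This proves (c).
\end{proof}

For sufficiency we work one prime at a time. Let $\mathcal G\leq\Z$ be the image of the homomorphism
$$\pi_n(\Map_G(S,S),1)\to\pi_n(S)=\Z$$
induced by evaluation at a point. This is the $n$-th Gottlieb group of $M$; see \cite{La,GG} for Gottlieb groups of orbit spaces. Each $a\in\mathcal G$ gives a $G$-multiplication of type $(a,1)$.

\begin{lemma}\label{extension}
Let $p$ be a prime, $Y$ a non-empty finite free $G$-complex, and $j\colon Y\to S$ a cellular $G$-map with quotient $\bar\jmath\colon Y/G\to M$. Assume that:
\begin{enumerate}[\upshape(1)]
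\item the relative cohomology groups $H^s(\bar\jmath\,;\pi_{n+s-1}(S^n))$ are finite of order prime to $p$, for all $s$;
\item some element of $\pi_n(\Map_G(Y,S),j)$ evaluates, at a point of $Y$, to an integer prime to $p$.
\end{enumerate}
Then $\mathcal G\not\subseteq p\Z$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the homotopy fiber of $j^*\colon\Map_G(S,S)\to\Map_G(Y,S)$ over $j$. It is the space of $G$-maps from the mapping cylinder of $j$ to $S$ that extend $j$, based at the retraction. Filter the cylinder by skeleta. The resulting Federer spectral sequence gives a finite filtration of $\pi_{n-1}(\Phi)$ whose quotients are subquotients of the groups in~(1). The coefficients are untwisted because every element of $G$ is homotopic to the identity of the simply connected space $S$. So $\pi_{n-1}(\Phi)$ is finite of order prime to $p$. By exactness, some multiple prime to $p$ of the element in~(2) comes from $\pi_n(\Map_G(S,S),1)$.
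\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{existence}]
Suppose first that $n=3$. The closed orientable $3$-manifold $M$ is smoothable and parallelizable. Consider the bundle $(S\times S)/G\to M$, $[y,z]\mapsto[y]$, where $G$ acts diagonally. Its diagonal section has normal bundle $TM\cong M\times\R^3$. Collapsing fiberwise the complement of a tubular neighborhood gives a map $(S\times S)/G\to M\times S^3$ over $M$, of degree $\pm1$ on the fibers. By Dold's theorem it has a fiber homotopy inverse. This inverse has the form $([y],x)\mapsto[y,f(x,y)]$, where $f$ is a $G$-multiplication with $a=\pm1$.

Now let $n\geq5$. It suffices to show that $\mathcal G\not\subseteq p\Z$ for each prime $p$ dividing $|G|$, since a generator of $\mathcal G$ is then prime to $|G|$. There are two cases.

\smallskip\noindent\emph{Case 1: $m<p$.} Let $j$ be the inclusion of the orbit $Y$ of a vertex. Then $\Map_G(Y,S)=S$, so (2) holds in Lemma~\ref{extension}. The groups in (1) are $H^s(M,*;\pi_{n+s-1}(S^n))$. They vanish for $s\leq1$ and for $s>n$. By Serre's theorems \cite{Se}, for odd $n$ the group $\pi_{n+i}(S^n)$ is finite and has no $p$-torsion when $0<i<2p-3$. Since $n\leq2p-3$, this covers $2\leq s\leq n$, and the lemma applies.

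\smallskip\noindent\emph{Case 2: $m\geq p$.} Let $C$ be a Sylow $p$-subgroup. If $p$ is odd, then $m=p$ by (a), and $p$ is the smallest prime divisor of $|G|$ by (a) and (b). If $p=2$, then $m=4$ and $|C|=2$ by (b) and (c). Either way, $C$ is a cyclic Sylow subgroup for the smallest prime divisor. By Burnside's theorem $G$ has a normal $p$-complement. So $C\to G$ induces an isomorphism in homology with $\Z_{(p)}$ coefficients.

Take $Y=G\times_CS_0$, with $j$ induced by a cellular $C$-map $\lambda\colon S_0\to S$. In degrees below $n$, the homomorphism induced by $\bar\jmath\colon S_0/C\to M$ in homology is the one induced by $C\to G$. In degree $n$ it is multiplication by $[G:C]\deg\lambda$, which is prime to $p$. Thus $\bar\jmath$ is a $\Z_{(p)}$-homology equivalence, and (1) holds.

We have $\Map_G(Y,S)=\Map_C(S_0,S)$. By composing with $\lambda$, we reduce (2) to finding an element of $\pi_n(\Map_C(S_0,S_0),1)$ whose evaluation is prime to $p$. For $p=2$ and $n=7$, left multiplication by unit octonions provides one. For $m=p$, the group $U(m)$ acts on $S_0$ by $C$-maps. By Bott's theorem \cite{Bo}, the image of $\pi_{2m-1}(U(m))\to\pi_{2m-1}(S^{2m-1})$ is generated by $(m-1)!$, which is prime to $p$. So Lemma~\ref{extension} applies again.
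\end{proof}

This completes the proofs of Theorems~\ref{existence} and~\ref{spheres}.

\end{document}
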